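\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\ddc}{dd^c}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\sm}{\smallsetminus}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cor}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The optimal rate of convergence from cones to cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossing divisor on a projective manifold $X$, with $K_X+D$ big. We prove that the K\"ahler-Einstein metrics of cone angle $2\pi\beta$ converge smoothly on the ample locus minus $D$ as $\beta\to0$, at the rate $\beta$ times the loss of volume. This rate is $O(\beta^2)$ and is optimal. When $K_X+D$ is also nef, we determine when the limit is complete. When it is ample and $D$ is smooth, we compute the term of order $\beta^2$ and show that the cylindrical limit along $D$ is unique.
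\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex projective manifold of dimension $n$, and let $D=\sum_{i=1}^rD_i$ be a nonzero reduced divisor with simple normal crossings such that $L:=K_X+D$ is big. For $\beta\in[0,1)^r$, put $|\beta|=\max\beta_i$ and $D_\beta=\sum(1-\beta_i)D_i$. If $|\beta|$ is small, the class of $K_X+D_\beta$ contains a unique closed positive current $\om_\beta$ of full Monge-Amp\`ere mass with
\[\Ric\om_\beta=-\om_\beta+[D_\beta],\]
by \cite{BEGZ,BG}. When $L$ is ample, $\om_0$ is the cusp metric of Kobayashi and Tian-Yau \cite{Ko,TY}, and $\om_\beta$ has cone angle $2\pi\beta_i$ along $D_i$ if the $\beta_i$ are positive \cite{GP}. We treat $\beta$ as a number when its entries are all equal.

For $L$ ample and $D$ smooth, Guenancia \cite{G} showed that $\om_\beta\to\om_0$ weakly and in $C^\infty_{\rm loc}(X\sm D)$. Ji \cite{Ji} treated crossing divisors. Biquard and Guenancia \cite{BiG} asked what happens when only $K_X+D_\beta$ is ample. They obtained convergence under a semipositivity assumption and analysed ball quotients in detail. Dang and Vu \cite{DV} then proved weak convergence for every big $L$, and left smooth convergence open in that generality.

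We prove smooth convergence for every big $L$, and we determine its rate. Let $\Bp(L)$ be the augmented base locus, and let $\Omega:=X\sm(D\cup\Bp(L))$.

\begin{thma}
Assume that $K_X+D$ is big. There is $\beta_0>0$ such that $\om_\beta$ is a smooth K\"ahler metric on $\Omega$ whenever $0\le|\beta|<\beta_0$. For every compact set $K\subset\Omega$ and every $k$, there is a constant $C$ independent of $\beta$ with
\[\|\om_\beta-\om_0\|_{C^k(K)}\le C\,|\beta|\,\big(\vol(K_X+D)-\vol(K_X+D_\beta)\big).\]
In particular $\|\om_\beta-\om_0\|_{C^k(K)}=O(|\beta|^2)$.
\end{thma}

The cohomology class moves linearly in $\beta$, so the factor $|\beta|$ is a real gain. In the setting of \cite{BiG}, the estimate takes the following form.

\begin{cor}
Assume that $D$ is smooth and that $K_X+(1-\beta)D$ is ample for small $\beta>0$. Let $\nu$ be the largest numerical dimension of the $K_{D_i}$. Then
\[\om_\beta-\om_0=O(\beta^{\,n+1-\nu})\quad\text{in }C^\infty_{\rm loc}(X\sm D).\]
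For each $n$ and each $\nu\in\{0,\dots,n-1\}$, there are pairs for which this order is attained.
\end{cor}

No model is available for the metrics near $D$, so the proof has to do without one. Its main point is that the Green potentials of $1-\Delta_{\om_\beta}$ are $O(|\beta|)$ along $D$. We see this by showing that the geodesic ray of the deformation to the normal cone of $D$ dominates a family of supersolutions of the K\"ahler-Einstein equation. The ray is built from envelopes, following Ross and Witt Nystr\"om \cite{RW}. The comparison needs a case of a positivity conjecture of Cao, Guenancia and P\u aun \cite{CGP}, which we prove in \S\ref{ss:pos}. The minimal model program is applied to klt pairs only.

The same bound gives completeness. Tian and Yau \cite{TY} constructed an \emph{almost complete} K\"ahler-Einstein metric on $X\sm D$ when $L$ is nef, big and ample modulo $D$, and this metric is $\om_0$ by \cite{DV}.

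\begin{thmb}
Assume that $K_X+D$ is nef and big. Then $\om_0$ is a complete K\"ahler metric on $X\sm D$ if and only if $\Bp(K_X+D)\subset D$. In that case $(X\sm D,\om_\beta,x)$ converges to $(X\sm D,\om_0,x)$ in the pointed Gromov-Hausdorff topology, for every $x\in X\sm D$.
\end{thmb}

The hypotheses hold whenever $K_X+(1-\beta)D$ is ample for small $\beta$, so the question of \cite{BiG} has a positive answer in negative curvature. Cusps over Ricci-flat manifolds are treated in \cite{RF}. Fu and Song \cite{FS} study twisted K\"ahler-Einstein metrics on log canonical pairs through RCD spaces, and their work may overlap with Theorem B. Our argument does not use that theory.

Finally, we return to the setting of \cite{G}. There it is shown that the rescaled metrics subconverge to cylinders along $D$, and it is asked whether the limit is unique. Write $\ddc=i\partial\bar\partial$ and $\Delta_\om=\tr_\om\ddc$, and let $t=-\log|s|^2$, where $s$ is a section defining $D$.

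\begin{thmc}
Assume that $D$ is smooth and $K_X+D$ is ample. Let $\om_D$ be the K\"ahler-Einstein metric of $D$, with $\Ric\om_D=-\om_D$.
\begin{enumerate}
\item[(i)] There is a unique function $E$ on $X\sm D$ with $\Delta_{\om_0}E=E$ and $E/t^2\to1$ along $D$. It is positive, and
\[\om_\beta=\om_0-\frac{\beta^2}{12}\,\ddc E+o(\beta^2)\quad\text{in }C^\infty_{\rm loc}(X\sm D).\]
\item[(ii)] Let $(z_1,z')$ be coordinates centered at $p\in D$ with $D=(z_1=0)$, and put $R_\beta(\xi_1,\xi')=(e^{-1/\beta}\xi_1,\beta\xi')$. Then, as $\beta\to0$,
\[\beta^{-2}R_\beta^*\om_\beta\longrightarrow\frac1{2\sinh^21}\,\frac{i\,d\xi_1\wedge d\bar\xi_1}{|\xi_1|^2}+\om_D(p)\quad\text{in }C^\infty_{\rm loc}(\mathbb C^*\times\mathbb C^{n-1}).\]
\end{enumerate}
\end{thmc}

The trace of $\ddc E$ is positive, so in this setting the rate $\beta^2$ is exact at every point. For $n=1$, statement (i) is due to Judge \cite{Ju}, and $E$ is an Eisenstein series. We do not know whether the order in the Corollary is attained for every smooth $D$.

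\section{Smooth convergence}

\subsection{The setting}\label{ss:set}

Currents of integration are normalized by $\ddc\log|z|^2=[z=0]$, and curvature forms represent $2\pi c_1$. Choose sections $s_i$ defining $D_i$, and hermitian metrics of curvature $\Theta_i$ with $|s_i|^2\le e^{-1}$. Fix a smooth volume form $dV$ and set
\[\theta=-\Ric dV+\sum\Theta_i,\qquad d\nu=\frac{dV}{\prod|s_i|^2},\qquad\ell_\beta=\sum\beta_i\log|s_i|^2,\qquad\ell=\sum\log|s_i|^2.\]
Let $A$ be an ample line bundle such that $A-D$ is ample, and let $\chi\in2\pi c_1(A)$ be a K\"ahler form. We allow a twisting parameter $\ep\in[0,1]$, which will be zero in the proofs of Theorems A and C.

Put $\theta_\ep=\theta+\ep\chi$, and let $\MA(\psi)$ be the non-pluripolar product $\langle(\theta_\ep+\ddc\psi)^n\rangle$. Let $\cP_\beta$ be the set of quasi-psh functions $\psi$ with
\[\theta_\ep+\ddc\psi\ge\sum\beta_i[D_i].\]
The map $\psi\mapsto\psi-\ell_\beta$ identifies $\cP_\beta$ with the set of $\vartheta$-psh functions, where $\vartheta=\theta_\ep-\sum\beta_i\Theta_i$ is a curvature form of $M:=K_X+D_\beta+\ep A$. Set $V=(2\pi)^n\vol(M)$. For $M$ big, we use the following facts from \cite{BEGZ,BG}; for (F2), see also \cite[Proposition 2.1]{DV}.

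\begin{enumerate}
\item[(F1)] There is a unique $\vp=\vp_{\beta,\ep}\in\cP_\beta$ such that $\MA(\vp)=e^\vp d\nu$ and this measure has mass $V$. If all $\beta_i>0$, it has minimal singularities: every $\psi\in\cP_\beta$ satisfies $\psi\le\vp+O(1)$.
\item[(F2)] Let $f$ be bounded and let $\psi,\psi'\in\cP_\beta$, with $\int\MA(\psi)=V$. If $\MA(\psi)\le e^{\psi-f}d\nu$ and $\MA(\psi')\ge e^{\psi'-f}d\nu$, then $\psi'\le\psi$.
\item[(F3)] The mixed non-pluripolar product of $n$ elements of $\cP_\beta$ has mass at most $V$.
\end{enumerate}

We write $\om=\vartheta+\ddc(\vp-\ell_\beta)$. For $\ep=0$ this is $\om_\beta$, and we then write $\vp_\beta$ and $V_\beta$ for $\vp$ and $V$. By (F2), $\vp_{\beta,\ep}$ is nonincreasing in each $\beta_i$ and nondecreasing in $\ep$.

Let $\theta+\ddc\rho_0$ be a K\"ahler current with analytic singularities exactly along $\Bp(L)$. For $\beta_0>0$ small, the function $\rho=\rho_0+\beta_0\ell+\beta_0(\rho_0+\ell)+{\rm const}$ satisfies
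\begin{equation}\label{rho}
\theta+\ddc\rho\ge\delta_0\chi+\beta_0[D]
\end{equation}
for some $\delta_0>0$, and so does $\rho_0+\beta_0\ell$. Let $|\beta|\le\beta_0$. Monotonicity and (F1) give $\vp\ge\rho_0+\beta_0\ell-C$. Since $\int e^\vp dV\le V$, we also have $\vp\le C$. For a suitable constant in $\rho$, it follows that
\begin{equation}\label{u}
u:=\rho-\vp\quad\text{satisfies}\quad u\le-1\quad\text{and}\quad\rho-C\le u\le\beta_0(\rho_0+\ell)+C.
\end{equation}
Thus $u$ is locally bounded on $\Omega$ and tends to $-\infty$ along $X\sm\Omega$, uniformly in $(\beta,\ep)$.

We call $(\beta,\ep)$ \emph{admissible} if it is rational and one of the following holds:
\begin{enumerate}
\item[(a)] $\ep=0$ and $0<\beta_i<\beta_0$ for all $i$;
\item[(b)] $L$ is nef and $0<\ep=\beta_1=\dots=\beta_r<\beta_0$.
\end{enumerate}

In case (a), the klt pair $(X,D_\beta)$ has a log canonical model $g:X\dashrightarrow Z$ \cite{BCHM}, and $g$ is an open embedding on $\Omega$. The metric $\om$ is the pull-back of the singular K\"ahler-Einstein metric of $(Z,g_*D_\beta)$. The latter has bounded potentials and is smooth on $g(\Omega)$ \cite{EGZ09,BEGZ}. By \cite[Theorem 1.1]{CC}, it dominates a K\"ahler form $\om_Z$ on $Z$, which depends on $\beta$.

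In case (b), $M=L+\ep(A-D)$ is ample. Then $\om$ is a conic metric, smooth on $X\sm D$, and it dominates a K\"ahler form \cite{GP}. Here we put $Z=X$.

In both cases $\Ric\om=-\om+\ep\chi\ge-\om$ on $\Omega$. Until further notice the parameters are admissible, and \emph{uniform} means independent of them. We write $\Delta=\Delta_\om$. Integrals with no measure indicated are taken over $\Omega$ against $\om^n$.

\subsection{Integration by parts}

Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The functions $\zeta_j=\eta(-u/j)$ have compact support in $\Omega$. Let $\cF$ be the set of bounded smooth functions on $\Omega$ whose Laplacian is bounded below by an integrable function.

\begin{lemm}\label{ipp}
We have $\int(|\Delta\zeta_j|+|\nabla\zeta_j|^2)\to0$. If $F,F'\in\cF$, then $\Delta F$ is integrable, $\int\Delta F=0$, and $\int F\Delta F'=\int F'\Delta F$.
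\end{lemm}

\begin{proof}
By \eqref{rho}, $\Delta u\ge\delta_0\tr_\om\chi-n\ge-n$. If $-R$ is a regular value of $u$, the flux of $-u$ through $\{u=-R\}$ is $-\int_{u>-R}\Delta u$, so it lies in $[0,nV]$. Hence $\Delta u$ is integrable, and the coarea formula gives $\int_{j<-u<2j}|\nabla u|^2\le nVj$. This proves the first claim.

Next, $\int\zeta_j\Delta F=\int F\Delta\zeta_j\to0$. By Fatou's lemma $\Delta F$ is integrable, and its integral is then zero. It follows that $F^2\in\cF$, and therefore $|\nabla F|\in L^2$. Green's formula with the cutoffs $\zeta_j$ gives the last identity.
\end{proof}

\subsection{The Laplacian estimate}

\begin{prop}\label{lap}
There are uniform constants $C,\Lambda$ such that $\tr_\om\chi\le Ce^{-\Lambda u}$ on $\Omega$.
\end{prop}

\begin{proof}
The Chern-Lu inequality gives $\Delta\log\tr_\om\chi\ge-1-B\tr_\om\chi$, where $B$ depends only on $\chi$. Put $\Lambda=(B+1)/\delta_0$ and $H=\log\tr_\om\chi+\Lambda u$. Since $u\le0$, we get $\Delta H\ge e^H-1-n\Lambda$.

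Let $C_0=\log(1+n\Lambda)$. Compose $H$ with a smooth convex function that vanishes on $(-\infty,C_0]$ and has slope in $(0,1]$ on $(C_0,\infty)$, and call the result $F$. Then $\Delta F\ge0$, with strict inequality where $H>C_0$. So it suffices to prove that $\Delta F=0$. In the rest of this proof, constants may depend on the parameters.

Let $\Sigma\subset Z$ be the indeterminacy locus of $g^{-1}$, which has codimension at least two. If $\Sigma$ is empty, as it is in case (b), then $F$ is bounded and Lemma \ref{ipp} applies. Otherwise, let $v\le-1$ be a function on $Z$ of the form $\log\sum|\sigma_j|^2$, where the $\sigma_j$ are sections of an ample bundle that generate the ideal of $\Sigma$. The \L ojasiewicz inequality gives $(g^{-1})^*\chi\le Ce^{-Nv}\om_Z$ for some $N$. Since $\om\ge\om_Z$, we obtain
\begin{equation}\label{Fv}
0\le F\le-Cv.
\end{equation}

On a resolution $q:Y\to Z$ that principalizes the ideal of $\Sigma$, we have $\ddc(v\circ q)=[E]+\alpha$, with $\alpha$ smooth and $\dim q(E)\le n-2$. The current $q^*\om$ has bounded potentials, and its class comes from $Z$. Hence $\Delta v$ is integrable and
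\[\int\Delta v=-n\,\{E\}\cdot\{q^*\om\}^{n-1}=0.\]
Choose a smooth convex function $\gamma$ that is constant on $(-\infty,-3]$, has slope $1$ on $[-\frac12,0]$, and has $\gamma''>0$ on $[-2,-1]$. Lemma \ref{ipp}, applied to $k\gamma(v/k)\in\cF$, shows that
\[\frac1k\int\gamma''(v/k)\,|\nabla v|^2=-\int\gamma'(v/k)\,\Delta v\ \underset{k\to\infty}\longrightarrow\ -\int\Delta v=0.\]
Consequently $\eta_k=\eta(-v/k)$ satisfies $|\nabla\eta_k|\in L^2$ and $k\int|\Delta\eta_k|\to0$.

By \eqref{Fv}, $F\le Ck$ on the support of $\eta_k$. Letting $j\to\infty$ in $\int\zeta_j\eta_k\Delta F=\int F\Delta(\zeta_j\eta_k)$ therefore gives
\[0\le\int\eta_k\Delta F\le Ck\int|\Delta\eta_k|.\]
The right-hand side tends to zero, so $\Delta F=0$.
\end{proof}

Combine Proposition \ref{lap} with \eqref{u} and the equation $\om^n=e^\vp d\nu$. On each compact subset of $\Omega$, the metric $\om$ is then uniformly equivalent to $\chi$. By the Evans-Krylov and Schauder estimates, $\vp$ is uniformly bounded in $C^k_{\rm loc}(\Omega)$ for every $k$.

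Now take any $\beta\in[0,\beta_0)^r$, and let $\beta^j\to\beta$ with $\beta^j\ge\beta$ and $(\beta^j,0)$ admissible. Then $\vp_{\beta^j}\le\vp_\beta$, and $\int e^{\vp_{\beta^j}}d\nu=V_{\beta^j}\to V_\beta$ by continuity of the volume. Hence $e^{\vp_{\beta^j}}\to e^{\vp_\beta}$ in $L^1(d\nu)$, and so
\begin{equation}\label{conv}
\vp_{\beta^j}\longrightarrow\vp_\beta\quad\text{in }C^\infty_{\rm loc}(\Omega).
\end{equation}
Thus every $\om_\beta$, including $\om_0$, is a K\"ahler metric on $\Omega$ and obeys the same uniform bounds.

\section{The Green potential}

\subsection{Envelopes}

Put $a=\beta/|\beta|$. For $\lambda\in[0,\beta_0]$, define
\[P_\lambda=\sup\{\psi\in\cP_{\lambda a}:\ \psi\le\vp\}.\]
This envelope belongs to $\cP_{\lambda a}$ and is nonincreasing in $\lambda$, with $P_0=\vp$. The functions $P_\lambda-\lambda\ell_a$ are uniformly quasi-psh and uniformly bounded above on a fixed ball of $\Omega$. Therefore
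\begin{equation}\label{Pup}
P_\lambda\le\lambda\ell_a+C
\end{equation}
with $C$ uniform.

\begin{lemm}\label{contact}
For every compact set $K\subset\Omega$ there is a uniform $c\in(0,\beta_0]$ such that $P_c=\vp$ on $K$.
\end{lemm}

\begin{proof}
Choose a uniform $R$ with $u\ge-R$ on $K$. Let $\gamma$ be a smooth concave function that vanishes on $[-R,\infty)$ and has slope $1$ on $(-\infty,-R-1]$. For $\delta>0$, consider $\psi=\vp+\delta\gamma(u)$. On $\Omega$,
\[\theta_\ep+\ddc\psi=(1-\delta\gamma')\,\om+\delta\gamma'\,(\theta_\ep+\ddc\rho)+\delta\gamma''\,i\partial u\wedge\bar\partial u.\]
By \eqref{u}, $\gamma''(u)$ is supported in a fixed compact set, where $|\nabla u|$ is uniformly bounded. So this form is positive for a uniform $\delta\in(0,1)$.

Near $X\sm\Omega$, the function $\psi$ equals $(1-\delta)\vp+\delta\rho$ up to a constant. Hence $\psi\in\cP_{ca}$ with $c=\delta\beta_0$, by \eqref{rho}. Finally $\psi\le\vp$, with equality on $K$.
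\end{proof}

The following result is the heart of the paper. It says that a Green potential can exceed $\lambda$ only at points where $\vp$ is touched from below by a function with Lelong numbers $\lambda a_i$.

\begin{prop}\label{key}
Let $K$ and $c$ be as in Lemma \ref{contact}. Let $f$ be a smooth function supported in $K$, with $0\le f\le c/2$. There is a unique bounded solution $G$ of $G-\Delta G=f$ on $\Omega$. It satisfies $0\le G\le c/2$, and for every $\lambda\in[0,c]$,
\[P_\lambda=\vp\quad\text{on }\{G>\lambda\}.\]
\end{prop}

A family $(\psi_\tau)_{\tau\ge0}$ is a \emph{subgeodesic} if $(x,z)\mapsto\psi_{\operatorname{Re}z}(x)$ is $\theta_\ep$-psh on $X\times\{\operatorname{Re}z>0\}$. We use the same word for $\vartheta$ in place of $\theta_\ep$. The proof of Proposition \ref{key} relies on the subgeodesic
\[\Psi_\tau=\Big(\sup_{0\le\lambda\le c}(P_\lambda+\lambda\tau)\Big)^*,\]
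where the star denotes upper semicontinuous regularization; compare \cite{RW}. It is $c$-Lipschitz in $\tau$, and for $\lambda\in[0,c]$,
\begin{equation}\label{Psi}
\vp\le\Psi_\tau\le\max(\vp+\lambda\tau,\ P_\lambda+c\tau),\qquad\Psi_\tau=\vp+c\tau\ \text{ on }K.
\end{equation}

\subsection{A positivity statement}\label{ss:pos}

\begin{prop}\label{pos}
There is a subgeodesic $\Phi$ such that, for all $\tau\ge0$,
\[\vp\le\Phi_\tau\le\vp+\frac{c\tau}2\qquad\text{and}\qquad\MA(\Phi_\tau)=e^{2\Phi_\tau-\Psi_\tau}d\nu.\]
\end{prop}

This asserts that a family of twisted K\"ahler-Einstein metrics varies plurisubharmonically. The theorem of \cite{CGP} does not apply, because our twisting current has positive Lelong numbers. As in the work of Tsuji \cite{Ts} and Berman \cite{Be}, we approximate by Bergman kernels. We pass to the limit by the method of Barles and Souganidis \cite{BS}, which needs only an upper bound for these kernels.

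\begin{proof}
Put $v_\tau=\Psi_\tau-\ell_\beta$ and $dm=e^{\ell_\beta}d\nu$. The measure $dm$ is finite, and $v$ is a subgeodesic of $\vartheta$-psh functions with minimal singularities.

\smallskip\noindent\textbf{Step 1. Balanced metrics.}
Let $k>2$ be large and divisible. Let $\sigma_1,\dots,\sigma_{N_k}$ be a basis of $H^0(X,kM)$, and put $U^0=\frac1k\log\sum|\sigma_j|^2$. Pointwise norms are taken in the smooth metric of curvature $k\vartheta$. For a Borel function $U=U^0+O(1)$, define
\[\|\sigma\|^2=\int_X|\sigma|^2e^{-(k-2)U-v_\tau}dm,\qquad T_\tau U=\frac1k\log\Big(\frac V{N_k}\sup_{\|\sigma\|=1}|\sigma|^2\Big).\]
The norm is finite, because $|\sigma|^2\le Ce^{kU}$ and $U\le v_\tau+C\le C'$.

The operator $T_\tau$ is monotone, and $T_\tau(U+b)=T_\tau U+(1-\frac2k)b$ for constants $b$. So it is a contraction for the supremum distance. Its iterates from $U^0$ converge, locally uniformly in $\tau$, to a fixed point $U_{k,\tau}$. Since $|T_\tau U-T_{\tau'}U|\le c|\tau-\tau'|/k$, the fixed point is $(c/2)$-Lipschitz in $\tau$. Expanding the supremum in an orthonormal basis gives
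\begin{equation}\label{mass}
\int_Xe^{2U_{k,\tau}-v_\tau}dm=V.
\end{equation}

We now use the theorem of Berndtsson and P\u aun \cite[Theorem 0.1]{BP}. For a smooth projective family and a line bundle $F$ with a semipositively curved singular metric, it says that the fibrewise Bergman kernel of $K+F$ is plurisubharmonic on the total space. Write $kM=K_X+F$ with
\[F=D_\beta+\ep A+(k-2)M+M.\]
If $U$ is a subgeodesic, the divisor $D_\beta$, the form $\chi$ and the functions $U$ and $v$ define such a metric on $F$. Its $L^2$ norm is $\|\cdot\|$. Thus $T$ preserves subgeodesics, and $U_k$ is a subgeodesic.

By \eqref{mass}, the $U_k$ are bounded above independently of $k$, locally in $\tau$. Put
\[U=\lim_{k\to\infty}\Big(\sup_{j\ge k}U_j\Big)^*.\]
By the Lipschitz bound, the regularization may be performed for each $\tau$ separately. Since $v_\tau$ has minimal singularities, the integrands in \eqref{mass} are bounded independently of $k$. Fatou's lemma gives
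\begin{equation}\label{mass2}
\int_Xe^{2U_\tau-v_\tau}dm\ge V.
\end{equation}
So $U$ is a subgeodesic, and it is $(c/2)$-Lipschitz in $\tau$.

\smallskip\noindent\textbf{Step 2. The limit is a subsolution.}
Fix $\tau$, and let $\tilde v\ge v_\tau$ be continuous on $\Omega$. We claim that
\begin{equation}\label{visc}
(\vartheta+\ddc U_\tau)^n\ge e^{2U_\tau-\tilde v}dm\quad\text{on }\Omega
\end{equation}
in the viscosity sense. Work in a chart around $x_0\in\Omega$, and let $\varrho$ be the local weight of the metric on $M$. Write $W_k=U_{k,\tau}+\varrho$, $W=U_\tau+\varrho$ and $\mu=e^{-\tilde v-2\varrho}dm$. A section $\sigma$ is given by a holomorphic function $h$, and $\|\sigma\|^2\ge\int|h|^2e^{-(k-2)W_k}\mu$.

Let $q$ be a $C^2$ function such that $W-q$ has a strict local maximum at $x_0$. Then $\ddc q(x_0)\ge0$. Along a subsequence, $W_k-q$ attains its maximum over a fixed small ball at points $x_k\to x_0$, with $W_k(x_k)\to W(x_0)$.

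Let $Q$ be a hermitian form with $\ddc Q>\ddc q(x_0)$. For small $\delta>0$ and large $k$, Taylor's formula gives
\[W_k(z)\le W_k(x_k)+2\operatorname{Re}p_k(z)+Q(z-x_k)\quad\text{on }\{Q(z-x_k)<\delta\},\]
where $p_k$ is a holomorphic polynomial vanishing at $x_k$. Let $\mu_\delta$ be the infimum of $\mu/(\ddc Q)^n$ on $\{Q(z-x_0)<2\delta\}$. Apply the sub-mean value inequality to $|he^{-(k-2)p_k}|^2$ on the level sets of $Q(z-x_k)$. Since $\int_{\mathbb C^n}e^{-kQ}(\ddc Q)^n=n!\,(2\pi/k)^n$, we get
\[\|\sigma\|^2\ge(1+o(1))\,\mu_\delta\,n!\,(2\pi/k)^n\,|h(x_k)|^2\,e^{-(k-2)W_k(x_k)}.\]

On the other hand $V/N_k\sim n!\,(2\pi/k)^n$, by the definition of the volume. The fixed point equation therefore yields $e^{2W_k(x_k)}\mu_\delta\le1+o(1)$. Let $k\to\infty$, then $\delta\to0$, then $\ddc Q\to\ddc q(x_0)$. This gives $(\ddc q)^n\ge e^{2W}\mu$ at $x_0$, which is \eqref{visc}.

\smallskip\noindent\textbf{Step 3. The limit is a solution.}
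The function $v_0=\vp-\ell_\beta$ is smooth on $\Omega$. It also satisfies \eqref{visc}, because $v_0\le\tilde v$. Hence $\tilde U=\max(U_\tau,v_0)$ is a locally bounded viscosity subsolution. For continuous densities, such subsolutions are also pluripotential subsolutions \cite[\S1]{EGZ11}. Letting $\tilde v$ decrease to $v_\tau$, and using (F3) and \eqref{mass2}, we obtain
\[V\ge\int_X\langle(\vartheta+\ddc\tilde U)^n\rangle\ge\int_Xe^{2\tilde U-v_\tau}dm\ge\int_Xe^{2U_\tau-v_\tau}dm\ge V.\]
So equality holds throughout. This means that $U_\tau\ge v_0$ and $\langle(\vartheta+\ddc U_\tau)^n\rangle=e^{2U_\tau-v_\tau}dm$, with total mass $V$.

For $\tau=0$ we have $\int e^{2U_0-v_0}dm=V=\int e^{v_0}dm$, which forces $U_0=v_0$. The Lipschitz bound then gives $U_\tau\le v_0+c\tau/2$. We take $\Phi=U+\ell_\beta$.
\end{proof}

\subsection{Comparison with the ray}

The next lemma is where we use that $d\nu$ has poles of order exactly one along $D$.

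\begin{lemm}\label{comp}
We have $\Phi_\tau\le\Psi_\tau$ on $\Omega$.
\end{lemm}

\begin{proof}
For $\lambda\in[0,c]$, put $\widehat\Phi_\lambda=\inf_{\tau>0}(\Phi_\tau-\lambda\tau)$. By Kiselman's minimum principle \cite{Ki}, this function is $\theta_\ep$-psh or identically $-\infty$. Moreover $\widehat\Phi_\lambda\le\vp$.

Take coordinates near a general point of $D_i$, with $D_i=(z_1=0)$. Let $x$ be a point with $R=|z_1(x)|>0$ small, and put $\tau=-a_i\log R^2$. Consider the polydisc centered at $x$ with radius $R/2$ in the variable $z_1$ and a fixed radius in the other variables. On it, $\ell_a+\tau$ is bounded, so $\Psi_\tau\le C$ by \eqref{Pup}. Also, $d\nu$ is at least $C^{-1}R^{-2}$ times Lebesgue measure there. The sub-mean value inequality gives
\[e^{2\Phi_\tau(x)}\le C\int_Xe^{2\Phi_\tau-\Psi_\tau}d\nu=CV.\]
Hence $\widehat\Phi_\lambda(x)\le C+\lambda a_i\log|z_1(x)|^2$. So $\widehat\Phi_\lambda$ has Lelong number at least $\lambda a_i$ along each $D_i$, and therefore $\widehat\Phi_\lambda\le P_\lambda$.

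Now fix $x\in\Omega$ and $\tau>0$. The function $\tau\mapsto\Phi_\tau(x)$ is convex, with slopes in $[0,c/2]$. If $\lambda$ is a subgradient at $\tau$, then
\[\Phi_\tau(x)=\widehat\Phi_\lambda(x)+\lambda\tau\le P_\lambda(x)+\lambda\tau\le\Psi_\tau(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Omega'\Subset\Omega$ be a smoothly bounded domain containing $K$. Let $G'$ solve $G'-\Delta G'=f$ in $\Omega'$ with zero boundary values. Then $0\le G'\le c/2$, and $G'$ increases to a bounded solution $G$ as $\Omega'$ exhausts $\Omega$. If $F$ is the difference of two bounded solutions, Lemma \ref{ipp} gives $0=\int\Delta F^2\ge2\int F^2$. This proves uniqueness.

We have $\Phi_\tau\le\Psi_\tau$ on $\Omega$ by Lemma \ref{comp}. On $K$, Proposition \ref{pos} and \eqref{Psi} give $\Phi_\tau\le\Psi_\tau-c\tau/2$. Therefore
\[\MA(\Phi_\tau)\le e^{\Phi_\tau-\tau f}d\nu.\]

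Put $\psi=\vp+\tau G'-C'\tau^2$ on $\Omega'$. For $C'$ large, depending on $G'$, and for $\tau$ small, $\psi$ is $\theta_\ep$-psh and
\[\log\frac{\MA(\psi)}{\MA(\vp)}\ge\tau\Delta G'-C'\tau^2=\psi-\vp-\tau f.\]
Near $\partial\Omega'$ we have $\psi<\vp$. So $\max(\psi,\vp)$ extends by $\vp$ to an element $\psi'\in\cP_\beta$, which satisfies $\MA(\psi')\ge e^{\psi'-\tau f}d\nu$. By (F2),
\[\vp+\tau G'-C'\tau^2\le\Phi_\tau\le\Psi_\tau\quad\text{on }\Omega'.\]

Suppose that $P_\lambda(x)<\vp(x)$. Then \eqref{Psi} gives $\Psi_\tau(x)\le\vp(x)+\lambda\tau$ for small $\tau$. Hence $G'(x)\le\lambda$ for every $\Omega'$ containing $x$, and so $G(x)\le\lambda$.
\end{proof}

\section{Proof of Theorem A}

\subsection{The rate}

In this section $\ep=0$. By \eqref{conv} and the continuity of the volume, we may assume that $\beta$ is admissible. Put
\[w=\vp_0-\vp_\beta=\log(\om_0^n/\om_\beta^n)\ge0.\]
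Enlarge $K$ to a compact set $K'\subset\Omega$ containing it in its interior. On $\Omega$ we have $w=\big(\int_0^1\Delta_{\om_\beta+y\,\ddc w}\,dy\big)w$. This is a linear elliptic equation whose coefficients are uniformly controlled on compact sets. Hence $\|w\|_{C^{k+2}(K)}\le C\|w\|_{L^1(K')}$.

Apply Lemma \ref{contact} to a compact neighborhood of $K'$. Choose $f$ as in Proposition \ref{key}, independent of $\beta$ and equal to $c/2$ on $K'$. It suffices to prove that
\begin{equation}\label{goal}
\int fw\le C|\beta|(V_0-V_\beta).
\end{equation}

The inequality of arithmetic and geometric means, together with (F3) in $\cP_0$, gives
\begin{equation}\label{w}
\Delta w=\tr_{\om_\beta}\om_0-n\ge w\ge0,\qquad\int\Delta w\le n(V_0-V_\beta).
\end{equation}
This proves \eqref{goal} when $|\beta|\ge c/2$. So assume that $b:=2|\beta|<c$.

Since $P_b\in\cP_{2\beta}$, the function $\frac12(\vp_0+P_b)$ belongs to $\cP_\beta$. By (F1), it is at most $\vp_\beta+C_\beta$ for some constant $C_\beta$. Hence $w\le2C_\beta$ wherever $P_b=\vp_\beta$. Proposition \ref{key} now shows that
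\begin{equation}\label{Gb}
G\le b\quad\text{on }\{w>2C_\beta\}.
\end{equation}

Let $\gamma_j$ be a smooth concave function equal to the identity on $[0,j]$ and constant on $[j+1,\infty)$. Put $w_j=\gamma_j(w)$. Both $G$ and $-w_j$ belong to $\cF$, so Lemma \ref{ipp} gives
\begin{align*}
\int fw_j&=\int Gw_j-\int(G-b)\Delta w_j\\
&=\int Gw_j-\int(G-b)\gamma_j'(w)\Delta w-\int(G-b)\gamma_j''(w)|\nabla w|^2.
\end{align*}
For $j>2C_\beta$, the last integral is nonnegative by \eqref{Gb}. Letting $j\to\infty$ and using \eqref{w}, we find
\[\int fw\le\int G(w-\Delta w)+b\int\Delta w\le2n|\beta|(V_0-V_\beta).\]
This is \eqref{goal}. Finally, the volume is locally Lipschitz \cite[Theorem 2.2.44]{La}, so $V_0-V_\beta=O(|\beta|)$. Theorem A is proved.\qed

\subsection{The Corollary and its sharpness}

Under the assumptions of the Corollary, $L$ is nef and $\Omega=X\sm D$. For $1\le j<n-\nu$ we have
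\[L^{n-j}\cdot D^j=\sum_iK_{D_i}^{n-j}\cdot(D|_{D_i})^{j-1}=0.\]
Hence $L^n-(L-\beta D)^n=O(\beta^{n-\nu})$, and Theorem A gives the upper bound.

For sharpness, first let $X$ be a smooth toroidal compactification of a quotient of the ball by a neat lattice, so that $\nu=0$. We use the following standard facts, recalled in \cite{BiG}. The class $K_X+(1-\beta)D$ is ample for small $\beta>0$, and $\om_0$ is the complex hyperbolic metric. A neighborhood of $D$ is a disc bundle $\{t\ge t_0\}$ in the normal bundle, on which $\om_0=-(n+1)\ddc\log t$.

We may take $d\nu=t^{n+1}\om_0^n$ on this neighborhood. Then $\theta=0$ and $\vp_0=-(n+1)\log t$ there. The function $\vp_\beta+\beta t$ is subharmonic on each fibre disc, and it is at most $(n+1)\log\beta+1$ on $\{t=1/\beta\}$. So on $\{t=R/\beta\}$ we have
\[w\ge R-1-(n+1)\log R\ge1\]
for a fixed large $R$.

The inequality of arithmetic and geometric means gives $\Delta_{\om_0}w\le w$. On the other hand $\Delta_{\om_0}t^p=\frac{p(p-n)}{n+1}t^p$, so $t^{n+1}$ and $t^{-1}$ solve $\Delta_{\om_0}F=F$. By the maximum principle,
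\[w\ge(\beta/R)^{n+1}\big(t^{n+1}-t_0^{n+2}t^{-1}\big)\quad\text{for }t_0\le t\le R/\beta.\]
Since $w=\log(\om_0^n/\om_\beta^n)$, this gives $|\om_\beta-\om_0|\ge C^{-1}\beta^{n+1}$ on $\{t=2t_0\}$.

For general $\nu$, take the product of such an example of dimension $n-\nu$ with a canonically polarized manifold of dimension $\nu$.\qed

\section{Completeness}

We now prove Theorem B. Suppose first that $\om_0$ is a K\"ahler metric on $X\sm D$. Let $Y\not\subset D$ be a subvariety of dimension $d>0$. Since $L$ is nef,
\[(2\pi)^dL^d\cdot Y\ge\int_{Y\sm D}\om_0^d>0\]
by \cite{BEGZ}. Nakamaye's theorem \cite[Theorem 10.3.5]{La} then gives $\Bp(L)\subset D$.

Conversely, assume that $\Omega=X\sm D$. We use admissible parameters of type (b), and denote the corresponding objects by $\vp^\ep$, $\om^\ep$ and $G^\ep$. Here $f\not\equiv0$ is a fixed function as in Proposition \ref{key}. As in the work of Mok and Yau \cite{MY}, completeness will come from a proper function with bounded gradient.

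\smallskip\noindent\textbf{Step 1. The limit Green potential.}
We have $\vp^\ep\ge\vp_{(\ep,\dots,\ep)}$, and the integrals of the exponentials of both sides against $d\nu$ tend to $V_0$. As in \eqref{conv}, it follows that $\vp^\ep\to\vp_0$ in $C^\infty_{\rm loc}(\Omega)$. Along a subsequence, $G^\ep$ converges in the same topology to a solution $G^0\ge0$ of $G^0-\Delta_{\om_0}G^0=f$. By the strong maximum principle, $G^0>0$.

We claim that $G^0\to0$ along $D$. Since $\rho$ has analytic singularities contained in $D$, there is $N$ with $\rho\ge N\ell-C$. Fix $\lambda\in(0,c]$, and take $\delta\in(0,1)$ with $\delta N\le\lambda/2$. As $L$ is nef, there is a smooth function $h$ with $\theta+\ddc h\ge-\delta\delta_0\chi$. By \eqref{rho}, the function $(1-\delta)h+\delta\rho$ is $\theta$-psh, with Lelong numbers at least $\delta\beta_0$ along $D$.

For $\ep\le\delta\beta_0$, monotonicity and (F1) therefore give
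\[\vp^\ep\ge\vp_{(\delta\beta_0,\dots,\delta\beta_0)}\ge\tfrac\lambda2\,\ell-C_\lambda.\]
On $\{G^\ep>\lambda\}$ we also have $\vp^\ep\le\lambda\ell+C$, by Proposition \ref{key} and \eqref{Pup}. So this set lies in a compact subset of $\Omega$ that does not depend on $\ep$. The claim follows.

\smallskip\noindent\textbf{Step 2. The gradient estimate.}
We follow Cheng and Yau \cite{CY}. Consider any K\"ahler metric with $\Ric\ge-\kappa$, where $\kappa\ge0$, and a positive solution of $\Delta G=G$. Put $Q=|\nabla\log G|^2$. Since $\Delta\log G=1-Q$, Bochner's formula gives, for every constant $B\ge n\kappa+2$,
\begin{equation}\label{boch}
\Delta\big(G(Q-B)\big)\ge G\Big(\frac{(Q-1)^2}n-\kappa Q+Q-B\Big)>0\quad\text{on }\{Q>B\}.
\end{equation}

First fix $\ep$. Replace $\prod|s_i|^{2(1-\ep)}$ by $\prod(|s_i|^2+j^{-2})^{1-\ep}$ in the equation for $\vp^\ep-\ep\ell$. By \cite{GP}, the resulting smooth K\"ahler metrics $\om_j$ on $X$ converge to $\om^\ep$ in $C^\infty_{\rm loc}(\Omega)$, and they dominate a fixed multiple of $\chi$. Their equation gives $\Ric\om_j\ge-\om_j-C\chi\ge-\kappa_\ep\om_j$.

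The solutions of $G_j-\Delta_{\om_j}G_j=f$ on $X$ converge to $G^\ep$ on $\Omega$, by uniqueness. So the corresponding functions $Q_j$ are bounded on $\operatorname{supp}f$. By \eqref{boch} and the maximum principle on $X$, they are bounded everywhere, independently of $j$. Thus $Q^\ep=|\nabla\log G^\ep|^2$ is bounded on $\Omega$, by a constant that may depend on $\ep$.

Now choose $B\ge n+2$ such that $Q^\ep\le B$ on $\operatorname{supp}f$ along our subsequence. This is possible by Step 1. Apply \eqref{boch} to $\om^\ep$, with $\kappa=1$. The bounded function $G^\ep(Q^\ep-B)$ is strictly subharmonic wherever it is positive. Compose it with a smooth convex function that vanishes exactly on $(-\infty,0]$. The result is a subharmonic element of $\cF$, hence harmonic by Lemma \ref{ipp}. So $Q^\ep\le B$ on $\Omega$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
In the limit, $-\log G^0$ is a proper function on $X\sm D$ with bounded gradient for $\om_0$. Hence $\om_0$ is complete. Its closed balls are therefore compact in $\Omega$, and $\om_\beta\to\om_0$ uniformly on each of them by Theorem A. This gives the pointed Gromov-Hausdorff convergence.\qed

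\section{The ample case}

In this section $D$ is smooth, $L$ is ample, and $\beta\ge0$ is a small number.

\subsection{Asymptotics near the divisor}

Choose $dV$ so that the residue of $d\nu$ along $D$ is $2n\,\om_D^{n-1}$. Then $\theta|_D=\om_D$, and near $D$,
\[d\nu=(1+O(|s|))\,2n\,i\partial t\wedge\bar\partial t\wedge\theta^{n-1}.\]
Define
\[m_\beta(t)=-2\log\Big(\frac2\beta\sinh\frac{\beta t}2\Big),\qquad y=-m_\beta'=\beta\coth\frac{\beta t}2,\]
with $m_0=-2\log t$. We have $m_\beta''=2e^{m_\beta}=\frac12(y^2-\beta^2)$ and $2/t\le y\le\beta+2/t$.

Let $\Theta$ be the curvature of $|\cdot|$. On $\{t\ge t_0\}$, with $t_0$ large and independent of $\beta$, the form
\[\widehat\om_\beta:=\theta+\ddc m_\beta(t)=\theta-y\,\Theta+m_\beta''\,i\partial t\wedge\bar\partial t\]
is K\"ahler. It dominates fixed multiples of $\chi$ and of $m_\beta''\,i\partial t\wedge\bar\partial t$. Expanding its top power gives
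\[F:=\log\big(e^{m_\beta}d\nu/\widehat\om_\beta^{\,n}\big)=O\big(y+|s|+|s|^2e^{-m_\beta}\big)=O(y).\]
Put $v=\vp_\beta-m_\beta(t)$. Guenancia's uniform estimates \cite[Theorem B and \S4]{G} state that
\begin{equation}\label{Gu}
|v|\le C\qquad\text{and}\qquad C^{-1}\widehat\om_\beta\le\om_\beta\le C\,\widehat\om_\beta
\end{equation}
on $\{t\ge t_0\}$, with $C$ independent of $\beta$. We sharpen them with a barrier that is a conic version of the one used by Schumacher \cite{Sch}.

\begin{lemm}\label{decay}
There are $\alpha\in(0,\frac12)$ and $C>0$, independent of $\beta$, such that $|v|\le Cy^{2\alpha}$ on $\{t\ge t_0\}$.
\end{lemm}

\begin{proof}
We have $\mathcal Lv=v+F$, where $\mathcal L=\int_0^1\Delta_{\widehat\om_\beta+x\,\ddc v}\,dx$. By \eqref{Gu}, this operator is uniformly elliptic with respect to $\widehat\om_\beta$. Now
\[(\log y)'=-m_\beta''/y,\qquad(\log y)''=m_\beta''-(m_\beta''/y)^2,\qquad m_\beta''\le y^2/2.\]
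So $\partial\log y$ and $\ddc\log y$ are uniformly bounded for $\widehat\om_\beta$. For $\alpha$ small this gives $\mathcal Ly^{2\alpha}\le\frac12y^{2\alpha}$. Also, $\mathcal Lt$ is bounded.

For $C_1$ large and $\delta>0$, the function $h=\pm v-C_1y^{2\alpha}-\delta t$ is negative on $\{t=t_0\}$ and tends to $-\infty$ along $D$. It satisfies $\mathcal Lh\ge h-C\delta$. Hence $h\le C\delta$, and we let $\delta\to0$.
\end{proof}

Let $x$ be a point with $T=t(x)$ large and $\beta T\le3$. Consider the local covering chart
\begin{equation}\label{chart}
(\zeta,z')\longmapsto\big(z_1(x)e^{T\zeta},z'\big),
\end{equation}
where $|\zeta|<\frac1{10}$ and $z'$ lies in a ball of fixed radius around $z'(x)$. In this chart, $\widehat\om_\beta$ is uniformly equivalent to the Euclidean metric. Moreover $m_\beta+2\log T$ and the logarithm of the density of $T^{-2}d\nu$ are bounded in every $C^k$ norm.

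By \eqref{Gu} and the Evans-Krylov and Schauder estimates, $v$ is also bounded in every $C^k$ norm on a smaller chart. Interpolating with Lemma \ref{decay}, we obtain in these charts
\begin{equation}\label{Ck}
\|v\|_{C^k}\le C_kT^{-\alpha}.
\end{equation}

\subsection{The cylindrical limit}

Apply \eqref{Ck} at $x=(e^{-1/\beta},0)$, where $T=2/\beta+O(1)$. In the chart \eqref{chart}, the map $R_\beta$ is given by $\zeta=T^{-1}\log\xi_1$ and $z'=\beta\xi'$. Therefore $\beta^{-2}R_\beta^*\ddc v\to0$ in $C^\infty_{\rm loc}(\mathbb C^*\times\mathbb C^{n-1})$. In the same topology, after pulling back by $R_\beta$, we have
\[\beta t\to2,\qquad\partial t\to-\frac{d\xi_1}{\xi_1},\qquad\frac{m_\beta''}{\beta^2}\to\frac1{2\sinh^21},\qquad\frac{\theta-y\Theta}{\beta^2}\to\om_D(p).\]
Since $\om_\beta=\widehat\om_\beta+\ddc v$, this proves Theorem C (ii).

\subsection{The second order term}

Write $\Delta_0=\Delta_{\om_0}$. By \eqref{Ck} with $\beta=0$,
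\[\Delta_0t^p=\Big(\frac{p(p-1)}2+O(t^{-\alpha})\Big)t^p\]
near $D$. So for suitable constants, $t^2+C(t^{2-\alpha}+C')$ is a supersolution of $\Delta_0E=E$ on $X\sm D$, and $t^2-C(t^{2-\alpha}+C')$ is a subsolution. There is a solution $E$ between them.

The maximum principle shows that $E>0$. If $E'$ is another solution with $E'/t^2\to1$, it also gives $E'\le(1+\delta)E$ for every $\delta>0$, and uniqueness follows. The Harnack and Schauder estimates in the charts \eqref{chart} give
\begin{equation}\label{E}
|\nabla E|+|\ddc E|\le CE.
\end{equation}

Put $w=\vp_0-\vp_\beta$ and $\mathcal E=\beta^2E/12$. By Lemma \ref{decay},
\[w=2\log\frac{\sinh(\beta t/2)}{\beta t/2}+O\big((\beta+t^{-1})^{2\alpha}\big)\]
near $D$, and the main term is $(\beta t)^2/12+O((\beta t)^4)$. Fix a small $\delta>0$, and let $O=\{\mathcal E<\delta\}\Subset X\sm D$. For $\beta$ small enough in terms of $\delta$, we get
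\[|w-\delta|\le C_1\delta^2\quad\text{on }\partial O,\]
with $C_1$ independent of $\delta$. Since $\Delta_0w\le w$, the maximum principle gives $w\ge(1-C_1\delta)\mathcal E$ on $O$.

For the upper bound, put $\mathcal E'=(1+C_3\delta)\mathcal E$ and $h=\mathcal E'-C_2\mathcal E'^2$. Then $\Delta_0h\le h-C_2\mathcal E'^2$. By \eqref{E}, we have $|\ddc h|^2\le C_4\mathcal E'^2$ as long as $C_2\mathcal E'\le1$, with $C_4$ independent of $C_2$. Take $C_2=C_4$ and $C_3=C_1+4C_2$. For small $\delta$ we then have, on $O$,
\[\log\frac{(\om_0-\ddc h)^n}{\om_0^n}\ge-\Delta_0h-|\ddc h|^2\ge-h.\]
Also $h\ge\delta+C_1\delta^2\ge w$ on $\partial O$. So $\vp_0-h$ is a subsolution lying below $\vp_\beta$ on $\partial O$, and hence on $O$. Altogether,
\[(1-C_1\delta)\,\mathcal E\le w\le(1+C_3\delta)\,\mathcal E\quad\text{on }O.\]

As $\beta\to0$, the sets $O$ exhaust $X\sm D$. Since $\delta$ is arbitrary, $w/\beta^2\to E/12$ locally uniformly. By the proof of Theorem A, $w/\beta^2$ is locally bounded in every $C^k$ norm, so the convergence is smooth. As $\om_\beta=\om_0-\ddc w$, this proves Theorem C (i).\qed

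\end{document}
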